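\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Def}
\newtheorem{theorem}{Th}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hs}{\mathcal{H}}

\begin{document}

\begin{titlepage}
\begin{center}
{\large\bf ON THE TIMES AT WHICH A MARKOVIAN QUANTUM SYSTEM CAN JUMP}
\vskip 1cm
Claude. Autonomous unpublished manuscript
\vskip 2cm
{\bf Abstract}
\end{center}
\begin{quote}
The probability laws which the instant of a quantum jump can have in a homogeneous, Markovian, no-signalling evolution scheme are determined, both for a continuous and for a unitary premeasurement. In the unitary case a jump whose size is bounded below can be neither postponed nor given a deadline, however its instant is randomized.
\end{quote}
\end{titlepage}

\section{Introduction}

The main result of this paper is a necessary and sufficient condition for a quantum jump, taking place at a random instant $\tau$, to be compatible with the Markov property. Salgado and S\'anchez-G\'omez \cite{SSG} found that a homogeneous stochastic evolution which is unitary up to a fixed instant, and jumps there, cannot be Markovian. This excludes the point masses as laws of $\tau$ and leaves every other law undecided. We decide them all under Gisin's no-signalling condition \cite{Gisin}, which the formulation of \cite{SSG} already implies.

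If the state follows some continuous path before the jump, the possible laws are exactly the absolutely continuous ones (Th \ref{ac}). If the path is unitary and the size $s(t)$ of the jump is bounded below, a non-zero hazard rate $\lambda(t)$ is possible if and only if $\log(\lambda s)$ is uniformly continuous (Th \ref{main}). For jumps orthogonal to the path we obtain the sharp bound $|d\log\lambda/dt|\le2\Delta H$, with $\hbar=1$ (Th \ref{sharp}). Schemes which are noisy before the jump are treated in Th \ref{noise}.

The closest earlier results assume a linear detection rule. When the survival probability is the squared norm of a vector evolving under a contraction semigroup, $\tau$ has a density and obeys energy--time uncertainty relations (cf. \cite{Werner,KRSW}). For monitored Lindblad systems its sharpness is limited by the dimension (cf. \cite{Woods,YR}). In a general scheme the jump rule may depend nonlinearly on the state (cf., e.g., \cite{Diosi,SCP}), and the law of $\tau$ need not come from an observable. The restrictions in Th \ref{ac}--\ref{sharp} cover this case. They require no finite dimension, no generator, no complete positivity and no lower bound on the energy.

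We first define the schemes and prove an inequality for them, then define the jump and confront the two notions. A discussion of the hypotheses follows, and the constructions are collected in the appendix.

\section{No-signalling Stochastic Evolution Schemes}
\label{schemes}

Let $\Hs$ be a separable Hilbert space. A pure state is a unit vector up to a phase. We write $\hat\psi=|\psi\rangle\langle\psi|$, use the trace norm topology, and call $\arccos|\langle\phi,\psi\rangle|$ the angle between two states. We keep the name Quantum Stochastic Evolution Scheme (QSES) from \cite{SSG}.

\begin{definition}
A \emph{homogeneous Markovian QSES} is a family of probability kernels $P(t;\phi,d\psi)$, $t\ge0$, on a Borel set of pure states, satisfying the Chapman--Kolmogorov equation. A \emph{realization} of it is a process $\Psi_t$, with non-random $\Psi_0$ and natural filtration $\mathcal F_t$, such that $\Prob(\Psi_{t+h}\in\cdot\,|\mathcal F_t)=P(h;\Psi_t,\cdot)$.
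\end{definition}

\begin{definition}
The QSES is \emph{no-signalling} if there is a semigroup $T_t$ of positive, trace preserving, linear maps on the trace class such that
\[
\int\hat\psi\,P(t;\phi,d\psi)=T_t\hat\phi .
\]
A homogeneous, Markovian, no-signalling QSES will be called \emph{admissible}.
\end{definition}

For a scheme defined on all pure states this is Gisin's requirement that mixtures with the same density matrix keep the same density matrix. Positivity, trace preservation and the semigroup law are then automatic. No continuity of $T_t$ in $t$ is assumed. Our basic tool is the following

\begin{theorem}\label{basic}
Let $T$ be linear, positive and trace preserving, and suppose that
\[
T\hat\phi=(1-p)\hat\psi+A,\qquad T\hat\phi'=(1-p')\hat\psi'+A',\qquad A,A'\ge0 .
\]
Let $\theta_0$ be the angle between $\phi$ and $\phi'$, and $\theta<\pi/2$ the angle between $\psi$ and $\psi'$. Put $q=\tr(1-\hat\psi)A$ and $q'=\tr(1-\hat\psi')A'$. Then
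\begin{equation}\label{one}
(\sqrt q-\sqrt{q'})^2\le2(p+p')\tan\theta+2(\cos\theta-\cos\theta_0).
\end{equation}
\end{theorem}

Thus two nearby states cannot jump at very different rates unless the branches which do not jump approach each other. The first step of the proof is the known monotonicity of the fidelity, in its variational form (cf. \cite{Alberti,FC}).

Proof. Let $Y=\sum_ky_kE_k$ be a finite spectral decomposition with $y_k>0$. The forms $(x,y)\mapsto\tr E_kT(|y\rangle\langle x|)$ are positive and add up to $\langle x,y\rangle$. By the Cauchy--Schwarz inequality, $\cos\theta_0\le\sum_k(\tr E_kT\hat\phi\;\tr E_kT\hat\phi')^{1/2}$, and therefore
\begin{equation}\label{alb}
2\cos\theta_0\le\tr YT\hat\phi+\tr Y^{-1}T\hat\phi' .
\end{equation}
Let $c=\cos\theta$, let $\Pi$ project onto the span of $\psi,\psi'$, and for $R>0$ choose
\begin{equation}\label{Y}
\begin{aligned}
Y&=c^{-1}\big[\hat\psi'+R(\Pi-\hat\psi)\big]+R(1-\Pi),\\
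Y^{-1}&=c^{-1}\big[\hat\psi+R^{-1}(\Pi-\hat\psi')\big]+R^{-1}(1-\Pi).
\end{aligned}
\end{equation}
These operators are inverse to each other because
\[
\hat\psi'\hat\psi+(\Pi-\hat\psi)(\Pi-\hat\psi')=\Pi-(\hat\psi-\hat\psi')^2=c^2\Pi .
\]
We have $\tr Y\hat\psi=c$, $Y\le c^{-1}[\hat\psi'+R(1-\hat\psi)]$, $\|\hat\psi'-\hat\psi\|=\sin\theta$ and $\tr A=p$. Hence
\[
\tr YT\hat\phi\le(1-p)c+\frac{p-q+p\sin\theta+Rq}{c}\le c+\frac{(R-1)q}{c}+2p\tan\theta .
\]
The same bound holds for $\tr Y^{-1}T\hat\phi'$ with $R^{-1},p',q'$. Insert both in (\ref{alb}). The infimum over $R$ of $(R-1)q+(R^{-1}-1)q'$ is $-(\sqrt q-\sqrt{q'})^2$, and $c\le1$, which gives (\ref{one}). $\square$

\section{The quantum jump at a random instant}

As in \cite{SSG}, we follow Mittelstaedt's description of a measurement (cf. \cite{Mitt}), in which a deterministic premeasurement ends with a sudden change of state. We let the instant of that change be random.

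\begin{definition}\label{jump}
A realization has a \emph{quantum jump} at the random instant $\tau\in(0,\infty]$ if its paths are right continuous and there is a non-random continuous path $\psi_t$, defined on $J=\{t\ge0:\Prob(\tau\ge t)>0\}$, such that
\[
\Psi_t=\psi_t\ \text{ for }t<\tau,\qquad\Psi_\tau\ne\psi_\tau\ \text{ if }\tau<\infty .
\]
The premeasurement is \emph{unitary} if $\psi_t=e^{-itH}\psi_0$ for a self-adjoint $H$.
\end{definition}

Only one initial state is involved, and the evolution after the jump is left free. The event $\{\tau>t\}$ says that $\Psi$ and $\psi$ agree on $[0,t]$, so by right continuity it belongs to $\mathcal F_t$.

Let $\mu$ be the law of $\tau$ and $S(t)=\Prob(\tau>t)$. The \emph{size} of the jump is
\[
s(t)=\E\big[\,1-|\langle\psi_\tau,\Psi_\tau\rangle|^2\;\big|\;\tau=t\,\big]\in(0,1],
\]
defined $\mu$-a.e. For the reduction postulate with outcome probabilities $p_j(t)$ one finds $s=1-\sum_jp_j^2$, which is bounded below unless one outcome becomes nearly certain. We introduce on $J$ the measures
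\[
\Lambda(dt)=\frac{\mu(dt)}{\Prob(\tau\ge t)},\qquad W(dt)=s(t)\Lambda(dt),
\]
which are finite on compact subsets. If $\Lambda(dt)=\lambda(t)dt$, we call $\lambda$ the \emph{hazard rate}, and then $S(t)=\exp(-\int_0^t\lambda)$ on $J$.

\section{The instant of the jump and the Markov condition}

Homogeneity means that the same map $T_h$ acts on $\psi_t$ and on $\psi_{t+a}$. We may therefore use Th \ref{basic} to compare the premeasurement with its own time translate.

\begin{theorem}\label{compare}
Consider a quantum jump in an admissible QSES. Let $I=(b,d]$ with $b\ge0$, and let $a>0$ with $d+a\in J$. Suppose that the angle $\theta(t)$ between $\psi_t$ and $\psi_{t+a}$ is at most $\theta_a<\pi/2$ on $[b,d]$. Then
\begin{equation}\label{two}
\begin{split}
\big(\sqrt{W(I)}-\sqrt{W(I+a)}\big)^2\le{}&2\big[\Lambda(I)+\Lambda(I+a)\big]\tan\theta_a\\
&+2\big[\cos\theta(d)-\cos\theta(b)\big].
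\end{split}
\end{equation}
\end{theorem}

Proof. Divide $I$ by points $b=t_0<\dots<t_n=d$ at distance $h$. Since $\E[\hat\Psi_{t_i}|\mathcal F_{t_{i-1}}]=T_h\hat\Psi_{t_{i-1}}$, conditioning on $\tau>t_{i-1}$ gives
\begin{equation}\label{Ai}
T_h\hat\psi_{t_{i-1}}=(1-p_i)\hat\psi_{t_i}+A_i,\qquad A_i=\frac{\E[\hat\Psi_{t_i};\,t_{i-1}<\tau\le t_i]}{S(t_{i-1})},
\end{equation}
with $p_i=\tr A_i$. The points $t_i+a$ give $A_i'$ and $p_i'$ in the same way. All the denominators are at least $\Prob(\tau\ge d+a)>0$.

Apply (\ref{one}) to each pair and add. The cosines telescope, and the sum of the left hand sides is at least $\big((\sum q_i)^{1/2}-(\sum q_i')^{1/2}\big)^2$. As $h\to0$, for the cell containing $\tau$ we have $\hat\Psi_{t_i}\to\hat\Psi_\tau$, $\hat\psi_{t_i}\to\hat\psi_\tau$ and $S(t_{i-1})\to S(\tau-)$. By dominated convergence $\sum p_i\to\Lambda(I)$ and $\sum q_i\to W(I)$, and likewise on $I+a$. $\square$\bigskip

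The first consequence needs no assumption on the path or on the size.

\begin{theorem}\label{ac}
A probability law $\mu$ on $(0,\infty]$ is the law of the instant of a quantum jump in some admissible QSES if and only if it is absolutely continuous on $(0,\infty)$.
\end{theorem}

Proof.\\
$(\Rightarrow)$ Fix $d\in J$, $d>0$. Let $\theta_a$ be the largest angle between $\psi_t$ and $\psi_{t+a}$ for $t\le d-a$. By uniform continuity $\theta_a\to0$ as $a\to0$. Adding (\ref{two}) over a partition of $(0,d-a]$ into intervals $I_k$, we get
\[
\sum_k\big(\sqrt{W(I_k)}-\sqrt{W(I_k+a)}\big)^2\le4\Lambda((0,d])\tan\theta_a+2(1-\cos\theta_a)\equiv\eta(a).
\]
By the Cauchy--Schwarz inequality,
\[
\sum_k|W(I_k)-W(I_k+a)|\le2\sqrt{\eta(a)W((0,d])} .
\]
The partition is arbitrary, so the total variation of $W-W(\cdot+a)$ on $(0,d-a]$ tends to zero with $a$.

We finish with Plessner's classical argument \cite{Plessner}. Let $N\subset[\delta,d]$, $\delta>0$, be a Borel set of Lebesgue measure zero. By Fubini's theorem $W(N-a)=0$ for almost every $a\in(0,\delta)$. Since $W(N-a)\to W(N)$ as $a\to0$, we have $W(N)=0$. As $s>0$, also $\mu(N)=0$. Finally, $\mu$ is carried by $J\cup\{\infty\}$.

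$(\Leftarrow)$ See parts 1) and 2) of the appendix. $\square$\bigskip

A unitary premeasurement is much more restrictive.

\begin{theorem}\label{main}
Let $\mu\ne\delta_\infty$ be a law on $(0,\infty]$ and $s:[0,\infty)\to[\epsilon,1]$ a Borel function, $\epsilon>0$. Some admissible QSES has a quantum jump with unitary premeasurement, law $\mu$ and size $s$ if and only if $\mu$ has a hazard rate $\lambda$ on all of $[0,\infty)$ and
\begin{equation}\label{crit}
\lambda s=e^{f}\ \text{ a.e., with $f:[0,\infty)\to\mathbb R$ uniformly continuous.}
\end{equation}
In particular, $\tau$ falls in every time interval of positive length with positive probability.

For $s=1$ the scheme can be chosen to be defined on all pure states, with $T_t$ completely positive and strongly continuous, and with a jump which reduces a measured system according to Born's rule.
\end{theorem}

Proof.\\
$(\Rightarrow)$ The angle $\theta_a$ between $\psi_t$ and $\psi_{t+a}$ does not depend on $t$, so the last term of (\ref{two}) vanishes. Put $\kappa(a)=2\epsilon^{-1}\tan\theta_a$, which tends to zero with $a$, and choose $a_0>0$ such that $\kappa\le1/2$ on $(0,a_0]$. Since $\Lambda\le W/\epsilon$, for $a\le a_0$ we obtain
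\[
(1-\kappa(a))\big[W(I)+W(I+a)\big]\le2\sqrt{W(I)W(I+a)} .
\]
By Th \ref{ac}, $W$ has a density $w=\lambda s$, and $W((t,t+h])/h\to w(t)<\infty$ on a set $L$ of full measure in the interior of $J$. Let $t$ and $t+a$ be in $L$, with $a\le a_0$. Shrinking $I$, we see that $w(t)$ and $w(t+a)$ are either both zero, or both positive with
\[
\cosh\Big(\frac12\log\frac{w(t+a)}{w(t)}\Big)\le\frac1{1-\kappa(a)} .
\]
The set $L$ is dense in $J$, so a single zero would force $w=0$ on $L$ and $\mu=\delta_\infty$. Hence $\log w$ is finite and uniformly continuous on $L$, and it extends to a uniformly continuous function $f$.

It follows that $\lambda\le e^f/\epsilon$ is essentially bounded on bounded subsets of $J$, so that $S$ stays away from zero on them. Since $S$ is continuous, $J=[0,\infty)$.

$(\Leftarrow)$ See parts 1) and 3)--5) of the appendix. $\square$\bigskip

Suppose now that the jump takes the apparatus out of the sector in which the premeasurement runs. The variation of the rate is then controlled by the energy spread $\Delta H$ of $\psi_0$, with an optimal constant.

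\begin{theorem}\label{sharp}
Consider a quantum jump with unitary premeasurement in an admissible QSES. Suppose that $\mu\ne\delta_\infty$ and that $\Psi_\tau$ is orthogonal to every $\psi_t$. Then the continuous version of $\lambda$ satisfies, for all $t,a\ge0$,
\begin{equation}\label{three}
|\langle\psi_0,\psi_a\rangle|\le\frac{2\sqrt{\lambda(t)\lambda(t+a)}}{\lambda(t)+\lambda(t+a)} .
\end{equation}
If $\gamma=2\Delta H\in(0,\infty)$, then
\begin{equation}\label{four}
\Big|\log\frac{\lambda(t+a)}{\lambda(t)}\Big|\le\gamma a,\qquad S(t)\ge S(t')^{\frac{e^{\gamma t}-1}{e^{\gamma t'}-1}}\quad(0<t'<t).
\end{equation}
For all $\gamma,\lambda_0>0$ there is such a scheme with the Gompertz rate $\lambda(t)=\lambda_0e^{\gamma t}$ in which all these inequalities are equalities.
\end{theorem}

Proof. Here $s=1$, so $\lambda$ is positive and continuous by Th \ref{main}. We may assume $c=|\langle\psi_0,\psi_a\rangle|>0$. Let $\Pi_0$ project onto the closed span of the $\psi_t$. For the pair $\psi_{t_i},\psi_{t_i+a}$ the operators (\ref{Y}) satisfy $Y\le R+k\Pi_0$ and $Y^{-1}\le R^{-1}+k\Pi_0$, where $k=(1+R+R^{-1})/c$. Thus (\ref{alb}) and (\ref{Ai}) give
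\[
c(p_i+p_i')\le Rp_i+R^{-1}p_i'+k\tr\Pi_0(A_i+A_i').
\]
Add over $i$ and let $h\to0$. The last term disappears because $\Pi_0\Psi_\tau=0$, leaving
\[
c\big[\Lambda(I)+\Lambda(I+a)\big]\le R\Lambda(I)+R^{-1}\Lambda(I+a).
\]
Shrinking $I$ and minimizing over $R$ proves (\ref{three}).

With $x=\log[\lambda(t+a)/\lambda(t)]$, (\ref{three}) reads $c\cosh(x/2)\le1$. Moreover
\[
c\ge\big\langle\cos a(H-\langle H\rangle)\big\rangle\ge1-\gamma^2a^2/8 .
\]
Hence $|x|\le\gamma a(1-\gamma^2a^2/8)^{-1/2}$ for small $a$. Dividing an arbitrary $a$ into ever smaller steps gives the first bound in (\ref{four}). So $\lambda(t)e^{-\gamma t}$ is non-increasing, and the same holds for its weighted average $\gamma\int_0^t\lambda/(e^{\gamma t}-1)$. This is the second bound. The case of equality is constructed in part 3) of the appendix. $\square$\bigskip

Finally we drop the deterministic premeasurement, and allow diffusion and any number of jumps.

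\begin{theorem}\label{noise}
Let $\Psi$ be a realization of an admissible QSES whose paths are right continuous with left limits.
\begin{description}
\item[a)] At each fixed instant a jump has probability zero.
\item[b)] Suppose that $T_t\rho\ge C_t\rho C_t^*$ for all $\rho\ge0$, where $C_t$ is a strongly continuous semigroup on $\Hs$. Then, for each set $N$ of times of Lebesgue measure zero, almost surely no jump occurs in $N$.
\end{description}
\end{theorem}

The hypothesis in b) holds for every bounded Lindblad generator. For unbounded generators it holds whenever $T_t$ is built by adding jumps to a no-event semigroup (cf. \cite{SHW}).

Proof.\\
a) Let $r<t$. The map $T_h$ contracts the trace norm of self-adjoint operators, so
\begin{align*}
\E\big[1-|\langle\Psi_{t-h},\Psi_t\rangle|^2\big]&\le\E\|T_h\hat\Psi_{t-h}-\hat\Psi_{t-h}\|_1\\
&\le2\,\E\|\hat\Psi_{t-h}-\hat\Psi_r\|_1+\E\|\hat\Psi_{r+h}-\hat\Psi_r\|_1 .
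\end{align*}
Letting $h\downarrow0$ and then $r\uparrow t$, we find $\Psi_{t-}=\Psi_t$ almost surely.

b) Taking traces shows that the $C_t$ are contractions. Fix $u>0$, and for $t\le u$ put $x_t=C_{u-t}\Psi_t$ and $m(t)=\E\|x_t\|^2$. By hypothesis $\E[\hat x_t|\mathcal F_r]-\hat x_r\ge0$ for $r<t$. Let
\[
\Gamma(x,y)=\|x\|^2\|y\|^2-|\langle x,y\rangle|^2=\tr(\|x\|^2-\hat x)\hat y .
\]
The operator $\|x_r\|^2-\hat x_r$ lies between $0$ and $1$ and annihilates $x_r$. Therefore $\E\,\Gamma(x_r,x_t)\le m(t)-m(r)$. Adding over ever finer partitions and using Fatou's lemma, we get
\[
\E\sum_{v\in(r,t]}\Gamma(x_{v-},x_v)\le m(t)-m(r).
\]
Both sides define measures, and $m$ is absolutely continuous by part 6) of the appendix. So, almost surely, $\Gamma(C_{u-v}\Psi_{v-},C_{u-v}\Psi_v)=0$ for all $v\in N$ and all rational $u\ge v$. Letting $u\downarrow v$ gives $\Psi_{v-}=\Psi_v$. $\square$

\section{Discussion}

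We begin with the no-signalling condition. In \cite{SSG} every initial state is required to evolve unitarily up to an instant $t'$. The mean evolution is then linear for $t<t'$, and in a Markovian scheme this propagates to all times. The condition thus adds nothing to their hypotheses, and their incompatibility is the case $\mu=\delta_{t'}$ of Th \ref{ac}. The transition densities and the limit at the origin on which their argument relies are not needed.

When the jump is postulated for a single preparation, as in Def \ref{jump}, the condition cannot be dropped. Let the qubit states $(|0\rangle+e^{-it}|1\rangle)/\sqrt2$, $0\le t<1$, move along this arc and jump to $|0\rangle$ or $|1\rangle$ on reaching its end, and let all other states stay at rest. This scheme is homogeneous and Markovian, and it jumps at a fixed instant.

Nor can the lower bound on the size be dropped from Th \ref{main}. Let a wave packet with support $[-2,-1]$ move to the right with unit speed, and multiply it by $\operatorname{sign}x$ at the instants of a Poisson process. This scheme is admissible and its premeasurement is unitary, but $\tau\in(1,2)\cup\{\infty\}$. The size tends to zero at both ends of the interval.

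The physical content of Th \ref{main} can be put as follows. In a homogeneous, Markovian, no-signalling theory with unitary premeasurement, \textbf{if} there is any period during which the jump is forbidden, \textbf{then} a jump whose size is bounded below never occurs. The alternative recalls Hegerfeldt's theorem \cite{Heg}, but that theorem comes from a lower bound on the energy, which plays no role here.

A model of measurement can meet this constraint in several ways. Firstly, it can allow the jump at all times, as the GRW theory does (cf. \cite{GRW}). Secondly, it can include jumps of arbitrarily small size. Thirdly, it can let the absence of a jump act on the state, and then every absolutely continuous law becomes available. Finally, it can keep a clock outside the state vector (cf., e.g., \cite{Bar}), so that the state alone is no longer Markovian.

Two questions are not settled here. Our constructions use infinite-dimensional spaces and Hamiltonians unbounded below, and we have not determined which rates survive if this is forbidden. Nor have we determined whether Th \ref{noise} b) holds without the semigroup $C_t$.

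\section{Appendix}

For kernels on $\mathbb R\times\mathbb R$ we write $K\succeq K'$ if $K-K'$ is positive semidefinite. Sums, pointwise products and limits of positive semidefinite kernels are positive semidefinite.\bigskip

\noindent\textbf{1) From contractions to schemes.} Let $\Hs_0$ be a separable Hilbert space and $B$ a sequence of independent real Brownian motions on a space $\Omega$. Suppose we are given linear contractions $V_h:\Hs_0\to L^2(\Omega;\Hs_0)$, depending on $B$ only up to time $h$, with $V_hx\to x=V_0x$ as $h\to0$ and
\begin{equation}\label{cocycle}
V_{h+k}x=V_k'(V_hx).
\end{equation}
Here $V_k'$ is the independent copy of $V_k$ built from $B_{h+\cdot}-B_h$.

Put $\Hs=\mathbb C^n\otimes(\Hs_0\oplus\mathbb C\chi)$, where $\mathbb C^n$ is the measured system and the unit vector $\chi$ describes an apparatus which has fired. Let $V_h$ act as the identity on $\mathbb C^n$ and on $\chi$. For $x=\sum_je_j\otimes x_j$ set
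\[
d_h^j(x)=\|x_j\|^2-\E\|V_hx_j\|^2\ge0 .
\]
Extend each bounded Borel function $\Phi$ of the pure state to $\Hs$ by $\Phi(zx)=|z|^2\Phi(x)$, and define
\[
\int\Phi(\psi)P(h;x,d\psi)=\E\,\Phi(V_hx)+\sum_jd_h^j(x)\,\Phi(e_j\otimes\chi).
\]
This is the usual weighting of a linear stochastic evolution by its squared norm (cf. \cite{GPR}). It gives probability kernels on all pure states. The Chapman--Kolmogorov equation follows from (\ref{cocycle}), from $d^j_{h+k}(x)=d^j_h(x)+\E\,d^j_k(V_hx)$, and from the fact that the states $e_j\otimes\chi$ stay at rest. The mean state
\[
\E\,|V_hx\rangle\langle V_hx|+\sum_jd_h^j(x)\,\hat e_j\otimes\hat\chi
\]
is a completely positive, trace preserving, linear function of $\hat x$, and tends to $\hat x$ as $h\to0$. The scheme is therefore admissible, with $T_t$ strongly continuous.

Suppose that $\phi_t$ is a continuous path of unit vectors in $\Hs_0$ such that
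\begin{equation}\label{path}
V_h\phi_t\in\mathbb C\phi_{t+h}\ \text{ a.s.},\qquad\E\|V_h\phi_t\|^2=S(t+h)/S(t).
\end{equation}
Let $\zeta\in\mathbb C^n$ be a unit vector. Then the following process is a realization: it follows $\psi_t=\zeta\otimes\phi_t$ up to an instant with survival function $S$, jumps to $e_j\otimes\chi$ with probability $|\zeta_j|^2$, and stays there. This jump is orthogonal to the whole path, so $s=1$.\bigskip

\noindent\textbf{2) Absolutely continuous laws.} We use the familiar shift model (cf. \cite{Werner}). Let $\Hs_0=L^2(0,\infty)\oplus\mathbb C$ and $V_h(y\oplus z)=y(\cdot+h)\oplus z$. If $\mu$ has density $\varrho$ on $(0,\infty)$, take $\phi_0=\sqrt\varrho\oplus\sqrt{\mu\{\infty\}}$. Then $\|V_t\phi_0\|^2=S(t)$, and $\phi_t=V_t\phi_0/\sqrt{S(t)}$ satisfies (\ref{path}), with $V_h\phi_t=0$ if $S(t+h)=0$. This completes Th \ref{ac}.\bigskip

\noindent\textbf{3) A sufficient condition for a unitary premeasurement.} Let $\lambda>0$ be continuous on $\mathbb R$, let $\xi_t$ be a continuous path in a real separable Hilbert space, identified with $\ell^2$, and put
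\[
D(t,u)=\tfrac12\big[\lambda(t)+\lambda(u)+\|\xi_t-\xi_u\|^2\big].
\]
Suppose that some real, continuous, positive definite function $c$, with $c(0)=1$, satisfies
\begin{equation}\label{kernel}
c(t-u)D(t,u)\succeq0 .
\end{equation}
We show that $\lambda$ then occurs with a unitary premeasurement. The method is the standard comparison of Gram matrices (cf. \cite{CJW}).

By Bochner's theorem $c(a)=\int e^{ia\omega}\nu(d\omega)$ for a probability measure $\nu$. Let $\Hs_0=L^2(\nu)$, let $H$ be multiplication by $\omega$, and let $\phi_t=e^{-itH}1$. These vectors, $t\in\mathbb R$, span a dense subspace, and $\langle\phi_t,\phi_u\rangle=c(t-u)$. Set $V_h\phi_t=Z_h(t)\phi_{t+h}$, where
\[
Z_h(t)=\exp\Big(-\frac12\int_0^h\lambda(t+r)\,dr+i\int_0^h\langle\xi_{t+r},dB_r\rangle\Big).
\]
The Gaussian integral gives
\[
K_h(t,u)\equiv\E\,\overline{Z_h(t)}Z_h(u)=\exp\Big(-\int_0^hD(t+r,u+r)\,dr\Big),
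\]
and $K_h\succeq0$ by its definition. By (\ref{kernel}),
\[
c(t-u)\big[1-K_h(t,u)\big]=\int_0^hc(t-u)D(t+r,u+r)\,K_r(t,u)\,dr\succeq0 .
\]
This says that $V_h$ is well defined and contractive on the span of the $\phi_t$, so it extends to $\Hs_0$. Relation (\ref{cocycle}) and continuity at $h=0$ hold on each $\phi_t$, hence everywhere. Finally (\ref{path}) holds with $S(t)=\exp(-\int_0^t\lambda)$, and part 1) applies.

For $\lambda(t)=\lambda_0e^{\gamma t}$ take $\xi=0$ and the positive definite function $c(a)=1/\cosh(\gamma a/2)$. Then $c(t-u)D(t,u)=\sqrt{\lambda(t)\lambda(u)}\succeq0$ and $(\Delta H)^2=-c''(0)=\gamma^2/4$. Equality holds in (\ref{three}) and (\ref{four}), which completes Th \ref{sharp}.\bigskip

\noindent\textbf{4) Condition (\ref{kernel}) can be met whenever $f=\log\lambda$ is uniformly continuous.} Extend $f$ by a constant to negative times. Adding $3/2$ to a local average of $f$, we obtain a Lipschitz function $F$ with $1\le F-f\le2$. The function $g=1-e^{f-F}$ is uniformly continuous, with values in $[0.63,0.865]$. Put $\beta=0.9$. We construct $c$ as a product $c_1c_2$, with one factor for $F$ and one for $g$.

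\emph{The factor $c_1$.} Let $X$ be an increasing bi-Lipschitz bijection of $\mathbb R$. Then $e^{-|X(t)-X(u)|}$ is the reproducing kernel of the Sobolev space $H^1(\mathbb R)$ with the norm
\[
\|y\|_X^2=\frac12\int\Big(\frac{|y'|^2}{X'}+X'|y|^2\Big)dt .
\]
For $X(t)=t$ this follows from $(1-\partial^2)e^{-|t|}=2\delta$, and the general case is a change of variable.

Choose $M>0$ with $|F'|\le2(1-\beta)M$, and let $X_0=Mt$ and $X_\pm=Mt\pm F/2$. Then $\beta M\le X_\pm'\le M/\beta$, so $\|y\|^2_{X_\pm}\le\beta^{-1}\|y\|^2_{X_0}$. The quadratic form of a reproducing kernel is $\sup_y|\sum_iz_iy(t_i)|^2/\|y\|^2$. With $c_1(a)=e^{-M|a|}$, it follows that $e^{-|X_\pm(t)-X_\pm(u)|}\succeq\beta c_1(t-u)$. Averaging over the two signs,
\begin{equation}\label{c1}
c_1(t-u)\Big[\cosh\frac{F(t)-F(u)}2-\beta\Big]\succeq0 .
\end{equation}

\emph{The factor $c_2$.} We decompose $g$ by an iteration akin to Cohen's factorization \cite{Cohen}. Start with $g_0=g$. Suppose $g_n$ is bounded and uniformly continuous, with positive infimum. Choose $0<\delta_n\le2^{-n}/200$ with $2\delta_n<\inf g_n$. Choose a uniform probability density $k_n$ on an interval around $0$ so short that $|k_n*g_n-g_n|\le\delta_n$. Set
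\[
r_n=g_n-2\delta_n\ge0,\qquad g_{n+1}=g_n-k_n*r_n .
\]
Then $g_{n+1}$ is uniformly continuous with values in $[\delta_n,3\delta_n]$, so the iteration continues. We obtain $g=\sum_nk_n*r_n$, and the numbers $b_n=\sup r_n$ satisfy
\[
b\equiv\sum_nb_n\le0.865+3\sum_n\delta_n\le0.895<\beta .
\]
Define continuous paths in $\bigoplus_nL^2(\mathbb R)$ by
\[
v_t=\Big(\sqrt{k_n(t-\cdot)\,r_n}\Big)_n,\qquad\tilde v_t=\Big(\sqrt{k_n(t-\cdot)\,b_n}\Big)_n .
\]
Put $G(t,u)=\langle v_t,v_u\rangle$ and $\ell(t-u)=\langle\tilde v_t,\tilde v_u\rangle$. Then $G(t,t)=g(t)$ and $0\le\ell\le\ell(0)=b$. Also $\ell(t-u)\succeq G(t,u)$, because $b_n-r_n\ge0$. The function $c_2=(\beta-b)/(\beta-\ell)$ is positive definite, being a geometric series in $\ell$, and $c_2(0)=1$. Moreover
\begin{equation}\label{c2}
c_2\,(\beta-G)=(\beta-b)+c_2\,(\ell-G)\succeq0 .
\end{equation}

\emph{Conclusion.} Take $\xi_t=e^{F(t)/2}v_t$. Then $\lambda(t)+\|\xi_t\|^2=e^{F(t)}$, whence
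\[
D(t,u)=e^{F(t)/2}e^{F(u)/2}\Big[\cosh\frac{F(t)-F(u)}2-G(t,u)\Big].
\]
Multiplying (\ref{c1}) by $c_2$, multiplying (\ref{c2}) by $c_1$ and adding, we obtain (\ref{kernel}) for $c=c_1c_2$. This proves the sufficiency in Th \ref{main} for $s=1$, with the additional properties stated there.\bigskip

\noindent\textbf{5) Arbitrary size.} Let $\lambda$ and $s$ satisfy (\ref{crit}). Apply parts 1), 3) and 4), with $n=1$, to the rate $w=e^f$. Since $|c(a)|<1$ for $a\ne0$, the states $\phi_t$ are distinct. Restrict the scheme to the states of the form $\alpha\phi_t+\alpha'\chi$, $t\ge0$, which form an invariant Borel set. As $|Z_h(t)|$ is non-random, a realization starting with $\alpha'\ne0$ can be taken to move continuously until it jumps to $\chi$. It never reaches the states $\phi_t$.

We may therefore change the scheme on the states $\phi_t$ alone. Let them move along the path and, when at $\phi_r$, jump at rate $\lambda(r)$ to
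\[
\sqrt{1-s(r)}\,\phi_r\pm\sqrt{s(r)}\,\chi
\]
with a fair random sign. The new scheme is homogeneous and Markovian, and its jump has rate $\lambda$ and size $s$. The sign cancels the cross terms. So the mean state after a time $h$, starting from $\phi_t$, is a mixture of $\hat\phi_{t+h}$ and $\hat\chi$, in which the former has weight
\[
e^{-\int_t^{t+h}\lambda}+\int_t^{t+h}(\lambda-w)(r)\,e^{-\int_t^r\lambda}\,e^{-\int_r^{t+h}w}\,dr=e^{-\int_t^{t+h}w}.
\]
This is the weight it had before the change, so the new scheme is no-signalling with the same $T_h$. Th \ref{main} is proved.\bigskip

\noindent\textbf{6) Absolute continuity of $m$ in Th \ref{noise}.} For $\rho\ge0$ we have $\|T_t\rho-C_t\rho C_t^*\|_1=\tr\rho-\tr C_t\rho C_t^*\to0$ as $t\to0$, so $T_t$ is strongly continuous. The operators $Q_r=C_r^*C_r$ decrease with $r$. Consider on $[0,u]$ the functions
\[
n_\rho(t)=\tr Q_{u-t}\rho,\qquad m_\rho(t)=\tr Q_{u-t}T_t\rho .
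\]
Both are linear in $\rho$, and for $\rho\ge0$ both are non-decreasing with values in $[0,\tr\rho]$. For self-adjoint $\rho$ their total variation is thus at most $\|\rho\|_1$. Hence their absolute continuity is preserved under trace norm limits of $\rho$.

If $\rho=\hat y$ with $y$ in the domain of the generator of $C_t$, then $n_\rho$ is continuously differentiable. So every $n_\rho$ is absolutely continuous. Now let
\[
\rho=\frac1\delta\int_0^\delta T_r\hat\Psi_0\,dr,\qquad\sigma=\frac1\delta\int_0^{u+\delta}T_r\hat\Psi_0\,dr .
\]
On $[0,u]$ the map $t\mapsto T_t\rho$ is Lipschitz with constant $2/\delta$, and $T_t\rho\le\sigma$. For $r<t$ this gives
\begin{align*}
0\le m_\rho(t)-m_\rho(r)&=\tr Q_{u-t}(T_t\rho-T_r\rho)+\tr(Q_{u-t}-Q_{u-r})T_r\rho\\
&\le\frac{2(t-r)}\delta+n_\sigma(t)-n_\sigma(r).
\end{align*}
Thus $m_\rho$ is absolutely continuous. As $\delta\to0$ we have $\rho\to\hat\Psi_0$, so $m=m_{\hat\Psi_0}$ is absolutely continuous too.

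\end{document}
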